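\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{{\hat 1}}
\newcommand{\zero}{{\hat 0}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\spn}{\operatorname{span}}

\title{Residues and Polytopes of the Universe Fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
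Frost and Lotter attach a cosmological wavefunction to a nestable set in a lattice, as the Laplace transform of the \emph{universe fan}, and prove that its residues factorize under a stability hypothesis. We remove this hypothesis, and compute the residue along every cone of the fan in terms of amplitudes and wavefunctions of minors.

We then determine which lightcone refinements of a polytopal nested set fan are polytopal. The maximal one always is, so cosmohedra exist for all nestohedra and acyclonestohedra. Non-polytopal lightcone refinements exist for every matroid of rank at least four.

Finally, we show that no polyhedron whose facets move affinely with the energies has the full tree-level wavefunction as its canonical function, from four points on. One polyhedron for each Feynman diagram is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

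A building set in a lattice determines a complex of nested sets. For a Boolean lattice this complex is dual to a simple polytope, the nestohedron \cite{Pos}, and in the case of the associahedron it computes tree-level scattering amplitudes \cite{ABHY}. Frost and Lotter \cite{FL} extended this picture to the cosmological wavefunction of \cite{ABP}. They construct a fan $\U_\G$ whose Laplace transform $\Psi(L,\G)$ generalizes the wavefunction, and prove two main theorems. The first factorizes the residues of $\Psi$. The second turns refinements of $\U_\G$ into refinements of the nested set fan. In this paper we strengthen both theorems, and we answer for polyhedra the question, left open in \cite[Section 7]{FL}, of whether $\Psi$ is the canonical form of a convex geometry.

\subsection{Nested sets, minors, and residues}
Let $L$ be a finite lattice. A set $\G\subseteq L_{>\zero}$ is \emph{nestable} if $\one\in\G$ and $f\vee g\in\G$ for all $f,g\in\G$ with $f\wedge g\neq\zero$. The rays of $\U_\G$, and hence the poles $E_R=0$ of $\Psi$, are indexed by \emph{causal regions} $R=\{r_*,r_1,\dots,r_k\}$. These generalize the subpolygons of a polygon.

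In \cite[Theorem 3.13, Corollary 3.14]{FL} the residue at $E_R=0$ is written as a shifted amplitude times a factor coming from the wavefunction of an auxiliary nestable set. There $\G$ is assumed to have a pure nested set complex and to be \emph{stable}: if $f,g_1,\dots,g_k\in\G$ and $f\vee g_i\notin\G$ for all $i$, then $f\vee g_1\vee\dots\vee g_k\notin\G$. Stability is restrictive. In a Boolean lattice it allows only graphical building sets \cite[Remark 2.21]{FL}, and it fails for the minimal building set of the uniform matroid $U_{r,m}$ whenever $3\le r<m$.

We attach to each causal region a \emph{minor} $(L_R,\G_R)$, which is always a building set (Proposition \ref{prop:minor}). Write $\A_R$ for its shifted amplitude and $\widetilde\Psi_R$ for a divided difference of its wavefunction (Definition \ref{dfn:shifted}).

\begin{thm*}[Theorem \ref{thm:res}, Corollary \ref{cor:res}]
For every nestable set and every causal region $R$,
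\[
\Res_{E_R=0}\Psi(L,\G)=\A_R\cdot\widetilde\Psi_{\{\one,r_*\}}\cdot\prod_{i=1}^k\widetilde\Psi_{\{r_i\}},
\]
where the middle factor is omitted if $r_*=\one$. An explicit product formula of the same kind gives the residue along every cone of $\U_\G$, of any dimension.
\end{thm*}

Neither stability nor purity is needed, and the auxiliary wavefunction of \cite{FL} splits further. For a single Feynman graph, factorizations of this shape are known \cite{ABP,Ben,BV}. Links in nested set complexes of building sets are described in \cite{Zel,MPP}. Our proof combines these two ideas.

\subsection{Refinements and polytopes}
The \emph{lightcone refinements} of a nested set fan are proposed in \cite[Section 6]{FL} as candidates for normal fans. For the associahedron, the maximal one is the fan of the cosmohedron \cite{AFV}. That the cosmohedron has the predicted faces was proved in \cite{AAFV}, which also introduces a wider class of chiseled polytopes; see also \cite{BC}. Inequalities for cosmohedra of graph associahedra and acyclonestohedra are proposed in \cite{GL,FGK}, but we know of no general proof that they have the predicted faces.

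Call a fan \emph{polytopal} if it is a subfan of the normal fan of a polytope. The nested set fan of an atomic lattice is polytopal (Lemma \ref{lem:atomic}).

\begin{thm*}[Theorem \ref{thm:criterion}, Corollary \ref{cor:cosmo}, Theorem \ref{thm:threshold}]
Let $\Sigma$ be any polytopal fan realizing the nested sets of $\G$.
\begin{enumerate}
\item A lightcone refinement of $\Sigma$ is polytopal if and only if an explicit linear system, with one unknown for each causal region, has a solution.
\item The maximal lightcone refinement is always polytopal, with explicit inequalities.
\item Suppose that $\Sigma$ is complete of dimension $d$, or that $\G$ is a building set of a matroid of rank $d+1$. Then all lightcone refinements of $\Sigma$ are polytopal if and only if $d\le2$.
\end{enumerate}
\end{thm*}

The idea of chiseling with weights attached to regions is due to \cite{AFV}. We show that every realization comes from such weights. The criterion in (1) is a linear program, and we do not have a purely combinatorial one.

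\subsection{Canonical functions}
The tree-level amplitude is the canonical function of one polytope whose facets move affinely with the kinematics \cite{ABHY}. For the wavefunction this is impossible, in every dimension.

\begin{thm*}[Theorem \ref{thm:nogo}]
Every expression of $\Psi(L,\G)$, at positive energies, as a sum of canonical functions of affinely moving polyhedra refines the sum over maximal nested sets. For the physical wavefunction $\Psi_{n+1}$, the least possible number of polyhedra is the Catalan number $\frac1n\binom{2n-2}{n-1}$.
\end{thm*}

The theorem does not exclude curved geometries or a non-linear dependence on the energies.

\section{Lattices and Minors}\label{sec:minors}

In this section we describe the nested sets that contain a given one. Throughout, $\G$ is an arbitrary nestable set in a finite lattice $L$. By induction on $m$, for $j,f_1,\dots,f_m\in\G$ we have
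\begin{equation}\label{eq:absorb}
j\wedge f_i\neq\zero\ \text{ for all }i\quad\Longrightarrow\quad j\vee f_1\vee\dots\vee f_m\in\G .
\end{equation}

\subsection{Trees and regions}
A set $N\subseteq\G$ is \emph{nested} if no antichain in $N$ with at least two elements has its join in $\G$. Let $\N$ be the family of nested sets containing $\one$. For any $H\subseteq\G$, put $H^\circ=H\setminus\{\one\}$.

Incomparable elements of a nested set have meet $\zero$. So for $N\in\N$, the elements of $N$ above a given element of $\G$ form a chain, and the Hasse diagram of $N$ is a tree $T_N$ with root $\one$. We label the edge from $f\in N^\circ$ to its parent $\pi(f)$ by $f$.

A \emph{causal region} is a nested set $R=\{r_*,r_1,\dots,r_k\}$, $k\geq0$, in which the $r_i$ form an antichain below $r_*$. The causal regions contained in $N$ correspond bijectively to the subtrees $K$ of $T_N$. Here $r_*$ is the top vertex of $K$, and the $r_i$ are the vertices outside $K$ whose parent is in $K$. We write $R(K)$ for this region, and $R^N_v$ when $K$ is the single vertex $v$. The edges with exactly one endpoint in $K$ are the elements of $R(K)^\circ$. Set
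\begin{align*}
\G_R&=\{h\in\G\mid h\le r_*,\ h\not\le r_i\text{ for all }i,\ R\cup\{h\}\text{ is nested}\},\\
\Delta_R&=\{M\subseteq\G_R\setminus\{r_*\}\mid M\cup R\text{ is nested}\}.
\end{align*}

\begin{lem}[Links]\label{lem:link}
Let $S\in\N$. The nested sets containing $S$ are exactly the disjoint unions $S\sqcup\bigsqcup_{v\in S}M_v$ with $M_v\in\Delta_{R^S_v}$.
\end{lem}

\begin{proof}
We first show that, for $f\in N\subseteq\G$, the set $N$ is nested if $N_{\le f}$ and $N_{\not<f}$ are nested. An antichain $B\subseteq N$ contained in neither set splits as $B_1\sqcup B_2$ with both parts non-empty, where $B_1$ lies strictly below $f$ and the elements of $B_2$ are incomparable to $f$. Suppose $j=\bigvee B\in\G$. Then $j\wedge f\ne\zero$, so $f\vee\bigvee B_2=j\vee f\in\G$. This is impossible, since $B_2\cup\{f\}$ is an antichain in $N_{\not<f}$.

Now let $S\subseteq N\subseteq\G$. Put $h\in N\setminus S$ in $M_v$ if $v$ is the least element of $S$ above $h$. We must show that $N$ is nested if all the sets $M_v\cup R_v^S$ are nested, the converse being clear. This is trivial for $S=\{\one\}$. Otherwise take $f$ minimal in $S^\circ$. Then $N_{\le f}=M_f\cup R^S_f$ is nested. Induction, applied to $S\setminus\{f\}\subseteq N_{\not<f}$, involves exactly the remaining sets $M_v\cup R_v^S$ and shows that $N_{\not<f}$ is nested.
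\end{proof}

\subsection{Minors}
Recall that $\G$ is a \emph{building set} if each interval $[\zero,x]$ is, via the join, the product of the intervals $[\zero,g]$ over the maximal elements $g$ of $\G_{\le x}$. Building sets containing $\one$ are nestable. Say that $B$ \emph{dominates} $H$ if each element of $H$ lies below an element of $B$.

\begin{dfn}
For a causal region $R$, let $L_R$ be the set of antichains $B\subseteq\G_R$ such that $B\cup R$ is nested, ordered by domination. We identify $h\in\G_R$ with $\{h\}\in L_R$, and call $(L_R,\G_R)$ the \emph{minor} of $R$.
\end{dfn}

\begin{prop}\label{prop:minor}
The poset $L_R$ is a lattice with top element $r_*$, and $\G_R$ is a building set in it. A set $M\subseteq\G_R$ is nested in $L_R$ if and only if $M\cup R$ is nested in $L$.
\end{prop}

\begin{proof}
We use the following fact.

$(*)$ \emph{If a nested antichain $B$ dominates $H\subseteq\G$ and $j=\bigvee H\in\G$, then $j$ lies below one element of $B$.}

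Indeed, let $B'$ consist of the elements of $B$ that are above some element of $H$. By \eqref{eq:absorb} we have $\bigvee B'=j\vee\bigvee B'\in\G$, so $|B'|=1$. It follows from $(*)$ that a set dominated by $B$ is nested as soon as its part below each element of $B$ is nested.

\emph{Joins exist.} Given $H\subseteq\G_R$, start from $H\cup\{r_1,\dots,r_k\}$. As long as some subset with at least two elements has its join in $\G$, replace that subset by its join. The process ends with a nested antichain $\bar B$ below $r_*$. By the consequence of $(*)$, the set $\bar B\cup R$ is nested. Hence $B=\bar B\setminus\{r_1,\dots,r_k\}$ lies in $L_R$ and dominates $H$. Suppose that $B'\in L_R$ also dominates $H$. By $(*)$, the nested antichain $\max(B'\cup\{r_1,\dots,r_k\})$ dominates every stage of the process, so $B\le B'$. As $L_R$ has the least element $\emptyset$, it is a lattice.

\emph{Intervals are products.} Let $B\in L_R$. Every $B'\le B$ splits uniquely into parts $B'_b\le\{b\}$, $b\in B$. Conversely, a union of such parts lies in $L_R$, by the consequence of $(*)$ applied to $\max(B\cup\{r_1,\dots,r_k\})$. Thus $[\emptyset,B]=\prod_{b\in B}[\emptyset,\{b\}]$.

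\emph{Nested sets.} If $M\cup R$ is nested, then every antichain in $M$ is an element of $L_R$ and is its own join. So $M$ is nested in $L_R$. Conversely, let $M$ be nested in $L_R$, and let $H\subseteq M$ be an antichain with join $B$. By the product decomposition, each $b\in B$ is the join of $H_{\le b}$, which forces $H_{\le b}=\{b\}$. Hence $H=B$, and $H\cup R$ is nested. Every antichain of $M\cup R$ lies in such a set $H\cup R$.
\end{proof}

\begin{rmk}
Taking $R=\{\one\}$, we see that every nestable set is a building set in a suitable lattice, with the same order and the same nested sets. If $\G$ is already a building set in $L$, then nested antichains correspond to elements of $L$ \cite{FK}. In that case $L_R$ is the interval $[r_1\vee\dots\vee r_k,\,r_*]$, with the contracted building set of \cite{MPP}.
\end{rmk}

\section{The Universe Fan and its Residues}\label{sec:res}

In this section we compute the link of every cone of the universe fan. We use the coordinates of the time integral representation, which appear for a single graph in \cite{AFGV}. The resulting order cones are studied in \cite{FG}.

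\subsection{Time coordinates}
The space $\RR^{2\G}$ has basis $f^+,f^-$ for $f\in\G$, with coordinates $p_f,m_f$. A linear form $E$ on it has components $E_f^\pm$, the \emph{energies}. Put $Y_f=E_f^++E_f^-$.

For $N\in\N$, consider the subspace spanned by $\one^+$ and the $f^\pm$ with $f\in N^\circ$. Define a time $t_v$ for each vertex of $T_N$, and a time $s_f$ for each edge, by
\[
t_\one=p_\one,\qquad s_f=t_{\pi(f)}-m_f,\qquad t_f=s_f+p_f .
\]
This change of coordinates is unimodular. The form $F_g$ of \cite[Definition 3.2]{FL} restricts to $s_g$ for $g\in N^\circ$, and to one of the $t_v$ for $g\notin N$. So the cone $U_N$ of the universe fan is
\begin{equation}\label{eq:UN}
t_\one\ge0,\qquad 0\le s_f,\qquad s_f\le t_f,\qquad s_f\le t_{\pi(f)}\qquad(f\in N^\circ).
\end{equation}
The fan $\U_\G$ consists of these cones and their faces. The \emph{wavefunction} and the \emph{amplitude} are the following sums over maximal $N\in\N$:
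\[
\Psi(L,\G)=\sum_N\psi_N,\qquad \psi_N=\int_{U_N}e^{-\langle E,x\rangle}dx,\qquad \A(L,\G)=\sum_N\prod_{f\in N^\circ}\frac1{E_f^+E_f^-}.
\]
The rays of $\U_\G$ are spanned by the vectors $w_R=r_*^++\sum_ir_i^-$, and we put $E_R=\langle E,w_R\rangle$.

To form a \emph{Russian doll} on $T_N$, remove an edge and repeat in both components until only vertices remain. The doll is the set of all subtrees that occur. We write $K_e,K_e'$ for the two subtrees created by removing $e$. By \cite[Proposition 5.7]{FL}, the dolls $\mathcal D$ index a unimodular triangulation of $U_N$, and
\begin{equation}\label{eq:doll}
\psi_N=\sum_{\mathcal D}\prod_{K\in\mathcal D}\frac1{E_{R(K)}}.
\end{equation}

For a cone $C$ of $\U_\G$, let $\Res_C\Psi$ be the Laplace transform of its link. This is the sum, over the maximal cones $U_N\supseteq C$, of the transforms of $(U_N+\spn C)/\spn C$ with respect to the quotient lattice. It is a rational function on the annihilator $C^\perp$. For the ray through $w_R$, formula \eqref{eq:doll} shows that it is the usual residue at $E_R=0$.

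\subsection{Factorization}

\begin{dfn}\label{dfn:shifted}
Let $R$ be a causal region and $I\subseteq R^\circ$. Start from $a_{r_*}=E^+_{r_*}$ and $a_{r_i}=E^-_{r_i}$, and subtract $Y_e$ from $a_e$ for each $e\in I$. Let $\Psi_R^I$ and $\A_R^I$ be the wavefunction and the amplitude of the minor $(L_R,\G_R)$ after the substitution
\begin{equation}\label{eq:shift}
E^+_{r_*}\mapsto\sum_{e\in R}a_e,\qquad E_h^\pm\mapsto E_h^\pm\pm\sum_{r_i<h}a_{r_i}\quad(h\ne r_*).
\end{equation}
Set $\A_R=\A_R^\emptyset$ and
\[
\widetilde\Psi_R=\prod_{e\in R^\circ}\frac{-1}{Y_e}\ \sum_{I\subseteq R^\circ}(-1)^{|I|}\,\Psi_R^I .
\]
\end{dfn}

Fix a cone $C$ of $\U_\G$ and a point $z$ in its relative interior. Let $S\in\N$ consist of $\one$ and all $f$ with $p_f(z)+m_f(z)>0$, and write $R_v=R_v^S$. We evaluate the times of $T_S$ at $z$. Call a vertex $v$ \emph{hot} if $t_v>0$ and \emph{cold} if $t_v=0$. If an edge $e$ has endpoints $v,v'$ with $t_v\le t_{v'}$, then $s_e<t_{v'}$. So $e$ is of exactly one of four types:
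\[
\text{(a) } 0=s_e=t_v,\qquad\text{(b) } 0<s_e=t_v,\qquad\text{(c) } 0=s_e<t_v,\qquad\text{(d) } 0<s_e<t_v .
\]
The edges of type (a) are the edges at cold vertices. For hot $v$, let $I_v$ be the set of edges $e$ at $v$ with $s_e=t_v$.

\begin{thm}[Residues of the wavefunction]\label{thm:res}
For every nestable set $\G$ and every cone $C$ of $\U_\G$,
\[
\Res_C\Psi(L,\G)=\prod_{e\text{ of type (b)}}\frac1{Y_e}\ \prod_{e\text{ of type (c)}}\frac{-1}{Y_e}\ \prod_{v\text{ hot}}\A_{R_v}^{I_v}\ \prod_{v\text{ cold}}\widetilde\Psi_{R_v}.
\]
The subspace $C^\perp$ is given by $Y_e=0$ for $e$ of type \textup{(d)}, and $E_{R_v}=\sum_{e\in I_v}Y_e$ for $v$ hot.
\end{thm}

\begin{proof}
By Lemma \ref{lem:link}, the maximal cones containing $C$ are the $U_N$ with $N=S\sqcup\bigsqcup_vM_v$, where the $M_v$ range independently over the maximal faces of the complexes $\Delta_{R_v}$. Fix such an $N$, and call the subtree $\{v\}\cup M_v$ of $T_N$ the \emph{block} of $v$. By Proposition \ref{prop:minor}, the blocks of $v$ that occur are the maximal nested sets of the minor of $R_v$.

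For $e\in R_v$, let $t_{e,v}$ be the time of the vertex at which $e$ meets the block of $v$. Thus $t_{v,v}=t_v$, and $t_{e,v}=t_v+\sum_{e<h\in M_v}(p_h-m_h)$ for $e\neq v$. For parameters $a=(a_e)_{e\in R_v}$, put
\[
H_v(a)=\sum_{e\in R_v}a_et_{e,v}+\sum_{h\in M_v}(E_h^+p_h+E_h^-m_h).
\]
Expanding $t_{e,v}$ shows that $H_v(a)$ is the pairing for the minor of $R_v$, in the coordinates $t_v,p_h,m_h$, after the substitution \eqref{eq:shift}. Since $E_e^+p_e+E_e^-m_e=E_e^+t_e+E_e^-t_{\pi(e)}-Y_es_e$, we have
\begin{equation}\label{eq:pairing}
\langle E,x\rangle=\sum_{v\in S}H_v(a)-\sum_{e\in S^\circ}Y_es_e,
\end{equation}
where the parameters take the values of Definition \ref{dfn:shifted} for $I=\emptyset$.

The cone $U_N+\spn C$ is cut out by those inequalities \eqref{eq:UN} that are tight at $z$. At $z$, all times in the block of $v$ equal $t_v$. So in a hot block we retain only $p_h,m_h\ge0$. In a cold block we retain all the inequalities, and they define the universe cone of that block in the minor. For an edge $e\in S^\circ$, with $v$ as in the list of types, we retain
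\[
\text{(a) } 0\le s_e\le t_{e,v},\qquad\text{(b) } s_e\le t_{e,v},\qquad\text{(c) } 0\le s_e,\qquad\text{(d) nothing}.
\]
The lineality space of this cone is $\spn C$. It has one basis vector for each edge of type (d), which changes $s_e$. It has one more for each hot $v$, which translates all times in the block of $v$ together with the $s_e$ for $e\in I_v$. Pairing these vectors with $E$ gives the stated equations for $C^\perp$. The quotient, with its lattice, is identified with the slice where $s_e=0$ for $e$ of type (d) and $t_v=0$ for $v$ hot.

The quotient cone is pointed, so its Laplace integral converges on a non-empty open subset of $C^\perp$. There we integrate first over the remaining $s_e$, $e\in S^\circ$. By \eqref{eq:pairing} the results are
\[
\text{(a) } \frac{e^{Y_et_{e,v}}-1}{Y_e},\qquad\text{(b) } \frac{e^{Y_et_{e,v}}}{Y_e},\qquad\text{(c) } \frac{-1}{Y_e}.
\]
A factor $e^{Y_et_{e,v}}$ replaces $a_e$ by $a_e-Y_e$ in $H_v$. What remains is a product of integrals over the blocks.

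A hot block is an orthant in the coordinates $p_h,m_h$, and contributes the term of $\A_{R_v}^{I_v}$ indexed by $M_v$. The integral over a cold block is a rational function, which we may compute with the coefficients of all its vertex times large. Expanding the product of its factors of type (a) then gives the terms of $\widetilde\Psi_{R_v}$ indexed by $M_v$. Their denominators, other than the $Y_e$, come from vectors with a non-zero time at a vertex of a cold block. Such vectors are not in $\spn C$, so these terms restrict to $C^\perp$. Summing over the $M_v$ proves the formula.
\end{proof}

\begin{cor}\label{cor:res}
For every causal region $R$ we have $\Res_{E_R=0}\Psi=\A_R\,\widetilde\Psi_{\{\one,r_*\}}\prod_i\widetilde\Psi_{\{r_i\}}$, where the middle factor is omitted if $r_*=\one$.
\end{cor}

\begin{proof}
For $z=w_R$ we have $S=R\cup\{\one\}$. The only hot vertex is $r_*$, and all edges have type (a).
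\end{proof}

\begin{ex}
Take $\G=\{1,2,3,123\}$ in the Boolean lattice on three elements, which is not stable, and take $R=\{123,1\}$. Then $\G_R=\{2,3,123\}$, and
\[
\Res_{E_R=0}\Psi=\Big(\frac1{E_2^+E_2^-}+\frac1{E_3^+E_3^-}\Big)\cdot\frac{-1}{E_1^+E_1^-}.
\]
The construction of \cite{FL} produces the same set $\G_R$ but takes joins in $L$, where $2\vee3\notin\G$. It would give the product of the two terms in parentheses instead of their sum. So the change of lattice is necessary.
\end{ex}

\section{Lightcone Refinements and Generalized Cosmohedra}\label{sec:poly}

In this section we decide which lightcone refinements are polytopal. A \emph{realization} of $\G$ is a simplicial fan $\Sigma$ in a vector space $V$, with ray generators $u_f$ for $f\in\G^\circ$, whose cones are $\sigma_N=\operatorname{cone}(u_f\mid f\in N^\circ)$ for $N\in\N$. We write points of $\sigma_N$ as $\sum x_fu_f$, and put $u_S=\sum_{f\in S^\circ}u_f$ for $S\in\N$. Polytopes are full-dimensional, and normal fans are outer normal fans.

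If $L$ is atomic, the nested set fan $\overline\Sigma_\G$ of \cite{FL} is the realization in which $u_f$ is the indicator vector of the atoms below $f$, modulo the all-ones vector. For building sets the following is known; see \cite{BD,MPP}.

\begin{lem}\label{lem:atomic}
If $L$ is atomic, then $\overline\Sigma_\G$ is polytopal.
\end{lem}

\begin{proof}
View elements of $\G$ as sets of atoms. The singletons and the unions of connected families of members of $\G$ form a Boolean building set $\mathcal H$. Let $B$ be a nested antichain of $\G$ with $|B|\ge2$. Its members are disjoint. If their union were in $\mathcal H$, then $\bigvee B$ would be the join of a connected family in $\G$, and so would lie in $\G$. Hence nested sets of $\G$ are nested for $\mathcal H$. The nested set fan of $\mathcal H$ is, up to sign, the normal fan of its nestohedron \cite[Section 7]{Pos}.
\end{proof}

\subsection{Lightcone data}
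We identify a subtree that has at least one edge with its edge set.

\begin{dfn}
A \emph{lightcone datum} $\B$ assigns to each $N\in\N$ a family $\B_N$ of subtrees of $T_N$, containing all single edges and closed under unions of members that share an edge. We require that
\[
\B_{N'}=\{\tau\cap N'\mid\tau\in\B_N\}\setminus\{\emptyset\}\qquad\text{for }N'\subseteq N.
\]
The \emph{lightcone refinement} $\Sigma_\B$ subdivides each $\sigma_N$ into the domains of linearity of
\[
\alpha_N=\sum_{\tau\in\B_N}\max_{e\in\tau}x_e .
\]
\end{dfn}

For $\Sigma=\overline\Sigma_\G$ these are exactly the refinements of \cite[Lemma 5.10, Proposition 6.5]{FL}. The trees used there have an extra edge $\one$ above the root. Members containing that edge contribute linear functions on the universe fan, and can be discarded. Conversely, a datum in our sense gives one in the sense of \cite{FL}: add $\{\one\}$ and $N$ to $\B_N$, and use $\B_N\cup\{N^\circ\}$ for the nested set $N^\circ$.

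\begin{ex}[Regional data]\label{ex:regional}
Let $\mathcal F$ be a set of causal regions such that $R(K)\in\mathcal F$ implies $R(K')\in\mathcal F$ for subtrees $K\subseteq K'$ of any $T_N$. Let $\B_N$ consist of the single edges and the subtrees whose region is in $\mathcal F$. This is a lightcone datum. Indeed, $T_{N'}$ is a contraction of $T_N$. The full preimage of a subtree $\tau'$ of $T_{N'}$ has the same region as $\tau'$, and it contains every subtree $\tau$ with $\tau\cap N'=\tau'$. Taking all regions gives the \emph{maximal} lightcone refinement, whose maximal cones are indexed by Russian dolls.
\end{ex}

A \emph{triple} $(R;e,e')$ consists of a causal region $R$ and a two-element face $\{e,e'\}$ of $\Delta_R$. Call it \emph{active} if $\{e,e'\}\in\B_{R\cup\{e,e',\one\}}$. Let $N\in\N$ contain $R\cup\{e,e'\}$, and let $K$ be the subtree with region $R$. A subtree containing $e$ lies in $K$ if and only if it avoids the edges $R^\circ$. Hence
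\begin{equation}\label{eq:active}
(R;e,e')\text{ is active}\iff\text{some }\tau\in\B_N\text{ satisfies }e,e'\in\tau\subseteq K.
\end{equation}
Removing $e$ and $e'$ cuts $K$ into three subtrees $K_1,K_2,K_3$, with $K_2$ in the middle. A \emph{weight} is a real function $\delta$ on causal regions. We abbreviate $\delta(R(K))$ to $\delta(K)$, and set
\[
D_\delta(R;e,e')=\delta(K_1\cup K_2)+\delta(K_2\cup K_3)-\delta(K)-\delta(K_2).
\]
The four regions involved do not depend on $N$.

\subsection{Piecewise linear functions}
A total order on the coordinates of $\sigma_N$ defines a \emph{chamber}, spanned by some of the vectors $u_S$ with $S\subseteq N$. A function $\phi$ that is linear on chambers is determined by the values $G(J)=\phi(u_{J\cup\{\one\}})$ for $J\subseteq N^\circ$. Adjacent chambers meet in a wall $x_e=x_{e'}$, on which the coordinates in some set $J$ are the larger ones. The \emph{bend} of $\phi$ at this wall is
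\[
\beta(e,e'\mid J)=G(J\cup\{e\})+G(J\cup\{e'\})-G(J\cup\{e,e'\})-G(J).
\]
The function is convex on $\sigma_N$ if and only if all bends are non-negative \cite{Lov}. In that case its domains of linearity are obtained by merging chambers across the walls with zero bend.

For a weight $\delta$, let $\phi_\delta$ be the function on the support of $\Sigma$ that is linear on chambers and satisfies
\[
\phi_\delta(u_S)=\sum_{v\in S}\delta(R_v^S)-\delta(\{\one\})\qquad(S\in\N).
\]

\begin{lem}\label{lem:bend}
Consider a wall $(e,e'\mid J)$ in $\sigma_N$. If $e$ and $e'$ lie in different components of $T_N-J$, then $\phi_\delta$ and $\alpha_N$ have bend zero. If they lie in one component $K$, then $\phi_\delta$ has bend $D_\delta(R(K);e,e')$, and $\alpha_N$ has positive bend exactly when $(R(K);e,e')$ is active. Every triple arises from some wall.
\end{lem}

\begin{proof}
For $\phi_\delta$, the value $G(J)$ is a constant plus the sum of $\delta$ over the components of $T_N-J$. This gives its bends. The function $\max_{c\in\tau}x_c$ has bend $1$ if $e,e'\in\tau$ and $\tau\cap J=\emptyset$, and bend $0$ otherwise. Since $\tau$ is connected, \eqref{eq:active} gives the claim about $\alpha_N$. For the last statement, take $N=R\cup\{e,e',\one\}$ and $J=R^\circ$.
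\end{proof}

\begin{lem}\label{lem:weights}
Every function $\phi$ that is linear on each cone of $\Sigma_\B$ equals $\phi_\delta$ for some weight $\delta$.
\end{lem}

\begin{proof}
Write $\phi[H]=\phi(u_{H\cup\{\one\}})$ for a nested set $H$. Let $v\in S^\circ$, and consider the cone spanned by the four vectors attached to $S$, $\{v\}$, $S_{\le v}$ and $S_{\not<v}$. On this cone $x_v$ is a largest coordinate, and the other coordinates are constant on each component of $T_S-v$. Every subtree either contains the edge $v$ or lies in one component. So $\alpha_S$ is linear on this cone, and therefore so is $\phi$. We obtain
\begin{equation}\label{eq:cut}
\phi[S]=\phi[S_{\not<v}]+\phi[S_{\le v}]-\phi[\{v\}].
\end{equation}
Define $\delta(R)=\phi[R]-\phi[\{r_*\}]$, so that $\delta$ vanishes on one-element regions. We prove $\phi[S]=\sum_v\delta(R_v^S)$ by induction on $|S|$. If no element of $S^\circ$ has a child, this is the definition of $\delta(S)$. Otherwise choose $v$ minimal among the elements of $S^\circ$ that have a child. Then $S_{\le v}=R_v^S$, and \eqref{eq:cut} reads $\phi[S]=\phi[S_{\not<v}]+\delta(R_v^S)$. Apart from $R_v^S$ and one-element regions, $S$ and $S_{\not<v}$ have the same vertex regions, so the claim follows. Both $\phi$ and $\phi_\delta$ are linear on chambers, hence they are equal.
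\end{proof}

\subsection{The polytopes}
Suppose that $\Sigma$ is a subfan of the normal fan of a polytope $P\subset V^*$, with support function $h_P$. Let $P_{\delta,\epsilon}$ be defined by
\begin{equation}\label{eq:polytope}
\langle y,u_S\rangle\le h_P(u_S)+\epsilon\,\phi_\delta(u_S)\qquad(S\in\N,\ S\neq\{\one\}),
\end{equation}
together with those facet inequalities of $P$ whose normals are not rays of $\Sigma$.

\begin{thm}[Polytopality criterion]\label{thm:criterion}
For a lightcone datum $\B$, the following are equivalent.
\begin{enumerate}
\item $\Sigma_\B$ is polytopal.
\item Some function on the support of $\Sigma$ is convex on each $\sigma_N$, with the same domains of linearity as $\alpha_N$.
\item Some weight $\delta$ has $D_\delta>0$ on all active triples and $D_\delta=0$ on all other triples.
\end{enumerate}
For $\delta$ as in \textup{(3)} and all small $\epsilon>0$, the fan $\Sigma_\B$ is a subfan of the normal fan of $P_{\delta,\epsilon}$. If $\Sigma$ is complete, the two fans are equal, and every polytope with normal fan $\Sigma_\B$ has support function $\phi_{\delta'}$ for some $\delta'$ as in \textup{(3)}.
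\end{thm}

\begin{proof}
If (1) holds, the support function of the polytope satisfies (2). By Lemmas \ref{lem:bend} and \ref{lem:weights}, the functions in (2) are exactly the $\phi_\delta$ with $\delta$ as in (3). It remains to prove the statement about $P_{\delta,\epsilon}$. This set is bounded, since all facet normals of $P$ occur in its definition, and it is full-dimensional for small $\epsilon$.

Let $\gamma\subseteq\sigma_N$ be a maximal cone of $\Sigma_\B$. Choose $y_N$ in the relative interior of the face of $P$ with normal cone $\sigma_N$, and choose $z\in V^*$ that agrees with $\phi_\delta$ on $\gamma$. Put $y=y_N+\epsilon z$.

We have $\langle y_N,u\rangle=h_P(u)$ exactly when $u\in\sigma_N$. So for small $\epsilon$, the point $y$ satisfies all defining inequalities strictly, except possibly those in \eqref{eq:polytope} with $S\subseteq N$. These reduce to $\langle z,u_S\rangle\le\phi_\delta(u_S)$. They hold because $\phi_\delta$ is convex on $\sigma_N$, with equality exactly when $u_S\in\gamma$. Thus $y\in P_{\delta,\epsilon}$, and the normal cone at $y$ is spanned by the $u_S$ in $\gamma$. Since $\gamma$ is a union of chambers, this normal cone is $\gamma$. There are finitely many $\gamma$, so one bound on $\epsilon$ works for all of them.
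\end{proof}

Define the \emph{size} of a region by $\mu(R)=|\G_{\le r_*}|-\sum_i|\G_{\le r_i}|$. The sets $\G_{\le r_i}$ are disjoint and do not contain $r_*$, so $\mu(R)\ge1$. By telescoping, the size of a subtree is the sum of the sizes of its vertices.

\begin{cor}[Generalized cosmohedra]\label{cor:cosmo}
Let $\Sigma$ be polytopal. Then every regional lightcone refinement of $\Sigma$ is polytopal. For the maximal one we can take $\delta=-\mu^2/2$. If $\Sigma$ is complete, the vertex of $P_{\delta,\epsilon}$ indexed by a Russian doll on a maximal nested set $N$ is then given by
\[
\langle y,u_e\rangle=h_P(u_e)+\epsilon\,\mu(K_e)\,\mu(K_e')\qquad(e\in N^\circ).
\]
\end{cor}

\begin{proof}
In Example \ref{ex:regional}, a triple is active exactly when $R\in\mathcal F$. In the style of \cite{Dev}, put $\delta(R)=-3^{\mu(R)}$ for $R\in\mathcal F$, and $\delta(R)=0$ otherwise. If $R\in\mathcal F$, then $D_\delta\ge3^{\mu(R)}-2\cdot3^{\mu(R)-1}>0$. If $R\notin\mathcal F$, all four terms of $D_\delta$ vanish.

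For $\delta=-\mu^2/2$ we find $D_\delta=\mu(K_1)\mu(K_3)>0$. A chamber determines a doll by removing the edges in decreasing order of $x_e$. On this chamber the coefficient of $x_e$ in $\phi_\delta$ is
\[
\delta(K_e)+\delta(K_e')-\delta(K_e\cup K_e')=\mu(K_e)\mu(K_e').\qedhere
\]
\end{proof}

The corollary applies to any realization of a nestohedron. It also applies to acyclonestohedra of realizable oriented matroids, which are polytopes dual to nested set complexes of face lattices \cite{MPP}. With Lemma \ref{lem:atomic}, it covers the nested set fans of all matroids.

\subsection{Refinements that are not polytopal}
Suppose that all maximal faces of $\Delta=\Delta_{\{\one\}}$ have $d$ elements, and that
\begin{equation}\label{eq:homology}
\widetilde H_{d-1}(\Delta;\mathbb Z/2)\ne0 .
\end{equation}
This holds if $\G$ has a complete realization of dimension $d$, since $\Delta$ is then a sphere. It also holds for a building set in the lattice of flats of a matroid of rank $d+1$. In that case the order complex of the proper part of $L$ is a subdivision of $\Delta$ \cite[Theorem 4.2]{FM}, and its top homology is free and non-zero \cite{Fol}.

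\begin{thm}\label{thm:threshold}
Under these assumptions, let $\Sigma$ be a polytopal realization of $\G$. Then all lightcone refinements of $\Sigma$ are polytopal if and only if $d\le2$.
\end{thm}

\begin{proof}
If $d\le2$, take the function that equals $-\min(x_e,x_{e'})$ on the cones with $N^\circ=\{e,e'\}\in\B_N$, and zero on all other cones. It satisfies condition (2) of Theorem \ref{thm:criterion}.

Now let $d\ge3$. Write $d(R)$ for the largest size of a face of $\Delta_R$. By Lemma \ref{lem:link} and purity, $d(R(K))$ is the number of edges of $K$ in any maximal nested set containing $R(K)$. Choose a non-zero $(d-1)$-cycle modulo $2$, and a maximal nested set $N_0$ with $N_0^\circ$ in this cycle. Choose a subtree $J_0=\{e,e',g\}$ of $T_{N_0}$ in which $g$ is a leaf edge. Let $Q$ be the region of $J_0$, and let $R_0$ be the region of the subtree $\{e,e'\}$. Then $d(Q)=3$ and $d(R_0)=2$, and $g\in R_0\setminus Q$.

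\emph{The datum.} Start with the regional datum of $\mathcal F=\{R\mid d(R)\ge3\}$. Add $\{e,e'\}$ to $\B_N$ whenever it is a subtree of $T_N$ with region $R_0$. The families remain closed under unions, because they contain all subtrees with at least three edges. They also remain compatible. Indeed, since $d(R_0)=2$, the full preimage of the new member in a larger nested set is again $\{e,e'\}$, with region $R_0$. Its image in a smaller nested set is empty, a single edge, the new member itself, or a subtree with region in $\mathcal F$. The only active triple with $d(R)=2$ is $(R_0;e,e')$.

\emph{The obstruction.} Suppose that $\delta$ satisfies condition (3) of Theorem \ref{thm:criterion}. Put $b(c,c')=D_\delta(Q;c,c')$ for each edge $\{c,c'\}$ of $\Delta_Q$. Let $J=\{c,c',c''\}$ be a triangle of $\Delta_Q$, and consider the bends of $\phi_\delta$ in the cone of $Q\cup J\cup\{\one\}$. By the definition of bends, the expression
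\begin{equation}\label{eq:symmetric}
b(c,c')-\beta(c,c'\mid Q^\circ\cup\{c''\})
\end{equation}
is a third difference of $G$, and so is symmetric in $c,c',c''$. By Lemma \ref{lem:bend}, its second term is zero or equals $D_\delta(R;c,c')$ for a region $R\subseteq Q\cup\{c''\}$ with $d(R)=2$. So this term is positive if $\{c,c'\}=\{e,e'\}$ and $c''=g$, and zero otherwise. Therefore $b$ is constant on the three edges of every triangle $J\ne J_0$, while
\begin{equation}\label{eq:jump}
b(e,e')>b(e,g).
\end{equation}

By Lemma \ref{lem:link} and the maximality of $N_0$, the link of $N_0^\circ\setminus J_0$ in $\Delta$ is $\Delta_Q$. So our cycle induces a $2$-cycle $Z$ in $\Delta_Q$ that contains $J_0$. Let $Z'$ consist of the triangles of $Z\setminus\{J_0\}$ on which $b$ takes the value $b(e,e')$. Every edge lies in an even number of triangles of $Z$. Hence the boundary of $Z'$ consists exactly of the edges of $J_0$ on which $b$ takes this value. This boundary is a $1$-cycle containing $\{e,e'\}$, so it contains $\{e,g\}$ as well. This contradicts \eqref{eq:jump}.
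\end{proof}

\section{The Physical Case}\label{sec:physics}

The tree-level wavefunction $\Psi_{n+1}$ comes from the building set $\G_n$ of intervals $I\subseteq[n]$ with $|I|\ge2$ \cite[Section 7]{FL}. The intervals $I\neq[n]$ are the chords of an $(n+1)$-gon. Maximal nested sets are triangulations, or Feynman diagrams, and causal regions are subpolygons. The physical energies $E_i$, $E_I$ enter through
\begin{equation}\label{eq:physical}
E_I^\pm=E_I\pm\sum_{i\in I}E_i .
\end{equation}

\subsection{Factorization and refinements}
The minor of a subpolygon with $m+1$ sides is $\G_m$. So Theorem \ref{thm:res} expresses every residue of $\Psi_{n+1}$ through ordinary wavefunctions and amplitudes at shifted energies. The nested set fan is the normal fan of the associahedron of dimension $n-2$. Corollary \ref{cor:cosmo} recovers the existence of the cosmohedron \cite{AAFV}. Theorem \ref{thm:threshold} shows that some lightcone refinement of this fan is not a normal fan precisely when $n\ge5$.

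\subsection{Canonical functions of polyhedra}
The last result holds for any nestable set. Let $\mathcal E$ be a vector space on which the $E_f^\pm$ are linear functions. Assume that for each $f\in\G^\circ$ there is a vector $\xi_f\in\mathcal E$ that raises both $E_f^+$ and $E_f^-$ by $1$ and fixes all other $E^\pm_g$. This holds for independent $E_f^\pm$. It also holds for the physical energies \eqref{eq:physical}, where $\xi_I$ raises $E_I$. Let $O\subseteq\mathcal E$ be a non-empty open set on which all $E_R$ are positive.

\begin{dfn}
An \emph{affinely moving polyhedron} over $O$ is a family
\[
P(E)=\{y\in\RR^q\mid\langle v_i,y\rangle\le X_i(E)\text{ for all }i\},
\]
where the $v_i$ are finitely many fixed vectors spanning $\RR^q$, and the $X_i$ are affine functions that are positive on $O$. Its \emph{canonical function} is
\[
\Omega_P(E)=q!\operatorname{vol}\operatorname{conv}\big(0,\ v_i/X_i(E)\big).
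\]
\end{dfn}

This is the dual volume formula for the canonical form at the origin \cite{ABL}. The dimension $q$ is arbitrary, and $P(E)$ may be unbounded or non-simple. The definition includes the kinematic associahedron of \cite{ABHY}, as well as the cone over any fixed projective polytope, evaluated at a point that depends affinely on $E$. Some restriction on the dependence is needed, since any positive function $F$ is the canonical function of the interval $[-2/F,2/F]$.

\begin{thm}\label{thm:nogo}
Suppose that $\Psi(L,\G)=\Omega_{P_1}+\dots+\Omega_{P_m}$ on $O$, for affinely moving polyhedra $P_j$. Then there are maximal nested sets $N_1,\dots,N_m$ such that, on a non-empty open subset of $O$,
\[
\psi_N=\sum_{j:\,N_j=N}\Omega_{P_j}\qquad\text{for every maximal }N\in\N.
\]
The least possible value of $m$ is the number of maximal nested sets.
\end{thm}

\begin{proof}
For each $E$, triangulate the normal fan of $P_j(E)$ using its facet normals $v_i$. There are finitely many possible triangulations, and each is valid on a closed subset of $O$. After shrinking $O$, we may therefore use one triangulation $\Xi_j$ throughout. It triangulates the convex cone spanned by the $v_i$, and
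\begin{equation}\label{eq:omega}
\Omega_{P_j}=\sum_{\sigma\text{ maximal in }\Xi_j}\frac{|\det(v_i\mid i\in\sigma)|}{\prod_{i\in\sigma}X_i}.
\end{equation}
Discard the indices $i$ that are not used, and regard $\Psi=\sum_j\Omega_{P_j}$ as an identity of rational functions.

Fix $E\in O$ and $f\in\G^\circ$, and move along $E+\lambda\xi_f$ for $\lambda\ge0$. All $E_R$ stay positive, so $\Psi$ stays finite. If some $X_i$ were decreasing, then at the first zero of any $X_i$ the sum of the positive terms \eqref{eq:omega} would tend to infinity. So every $X_i$ is constant or increasing. In the second case we say that $i$ \emph{depends on} $f$.

If $f\notin N$, then $\psi_N$ is independent of $\lambda$. If $f\in N^\circ$, every doll in \eqref{eq:doll} contains the two subtrees $K_f$ and $K_f'$, and the energies of both grow with $\lambda$. Hence
\[
\Psi(E+\lambda\xi_f)=\text{const}+O(\lambda^{-2})\qquad(\lambda\to\infty).
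\]
On the other hand, a term of \eqref{eq:omega} in which exactly $r$ indices depend on $f$ is constant if $r=0$. Otherwise it is asymptotic to a positive multiple of $\lambda^{-r}$. Comparing the coefficients of $\lambda^{-1}$, we find that $r=1$ never occurs.

Thus, if a maximal cone of $\Xi_j$ has an index depending on $f$, it has at least two, and every adjacent maximal cone shares one of them. The maximal cones of a triangulation of a convex cone are connected through their walls. So either every maximal cone of $\Xi_j$ has an index depending on $f$, or none has. Let $S_j$ be the set of $f\in\G^\circ$ for which the first case holds.

For any $S\subseteq\G^\circ$, translate $E$ by $\lambda\sum_{f\in\G^\circ\setminus S}\xi_f$ and let $\lambda\to\infty$. This gives
\[
\sum_{N\text{ maximal},\ N^\circ\subseteq S}\psi_N(E)=\sum_{j:\,S_j\subseteq S}\Omega_{P_j}(E).
\]
By inclusion--exclusion, the sum of the $\Omega_{P_j}$ with $S_j=S$ equals $\psi_N$ if $S=N^\circ$ for a maximal $N$, and equals zero otherwise. All these functions are positive on $O$. So each $S_j$ is $N_j^\circ$ for some maximal $N_j$, and every maximal $N$ occurs.

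Finally, the bound is attained. The function $\psi_N$ is the canonical function of the polyhedron given by $\langle w_R,y\rangle\le E_R$ for $R\subseteq N$, in the dual of $\spn U_N$. This is a translated cone whose normal cone is $U_N$.
\end{proof}

\begin{cor}
For $n\ge3$, the wavefunction $\Psi_{n+1}$ is not the canonical function of an affinely moving polyhedron, in either the doubled or the physical energies. As a sum of such functions it needs exactly $\frac1n\binom{2n-2}{n-1}$ terms, one for each triangulation.
\end{cor}

\end{document}
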